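\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\eps{\varepsilon}

\begin{document}
\title{Optimally separated periodic orbits of every large period for endomorphisms on $n$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every sufficiently large $T$, an ergodic endomorphism on an $n$-torus has a periodic orbit of least period $T$ whose points are at least $(1-o(1))T^{-1/n}$ apart. For the maximum norm the constant $1$ is optimal. For an arbitrary norm, the optimal constant exists as a limit over all periods and equals the optimal constant for finite invariant sets.
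\end{abstract}

\section{Introduction}

An $n\times n$ integer matrix $A$ with $\det A\neq0$ acts on $\TT^n=\RR^n/\ZZ^n$ as an {\em endomorphism}. This map is ergodic for the Haar measure exactly when no eigenvalue of $A$ is a root of unity. Fix a norm $\|\cdot\|$ on $\RR^n$. For a nonempty finite set $S\subset\TT^n$, let $d(S)$ be the least distance between distinct points of the preimage of $S$ in $\RR^n$. Once $\#S$ is large, this is the least distance between distinct points of $S$ in the torus. The least period of a periodic orbit $O$ is written $T(O)$.

Y. Shi asked whether $d(O)^2T(O)$ stays bounded away from zero along some sequence of periodic orbits of Arnold's cat map $\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$. Yu and Gan \cite{YG} answered this for all ergodic endomorphisms, by finding $C=C(A)>0$ and periodic orbits $O_k$ with
$$
T(O_k)\to\infty\qquad\text{and}\qquad d(O_k)^nT(O_k)\ge C.\eqno(*)
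$$
The exponent $n$ is optimal. However, their orbits are built from powers of finitely many primes, so the periods form a sparse set, and their constant depends on $A$ and on these primes.

In this paper we obtain $(*)$ for all large periods and with the optimal constant. Put
$$
\kappa(A)=\sup\{d(S)^n\,\#S:\ S\subset\TT^n\text{ finite and nonempty},\ A(S)=S\}.
$$
This number is finite by comparison of volumes, and $d(O)^nT(O)\le\kappa(A)$ for every periodic orbit. The sets $S$ may consist of arbitrarily many orbits. Our main result says that a single orbit of prescribed period does asymptotically as well.

\begin{theorem}\label{main}
Let $A$ be an ergodic endomorphism on $\TT^n$, let $S$ be a nonempty finite set with $A(S)=S$, and let $0<\beta<1/2$. For every sufficiently large integer $T$ there is a periodic orbit $O$ such that
$$
T(O)=T\qquad\text{and}\qquad d(O)^nT\ge\big(1-e^{-(\log T)^\beta}\big)\,d(S)^n\,\#S .
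$$
Consequently, for every norm,
$$
\lim_{T\to\infty}\ \max_{T(O)=T}d(O)^nT=\kappa(A).
$$
\end{theorem}

The choice $S=\{0\}$ gives a constant that depends on neither $A$ nor $n$.

\begin{corollary}\label{one}
Let $A$ be an ergodic endomorphism on $\TT^n$ and $0<\beta<1/2$. For the maximum norm and all sufficiently large $T$,
$$
1-e^{-(\log T)^\beta}\le\max_{T(O)=T}d(O)^nT\le1 .
$$
The lower bound also holds for the Euclidean norm.
\end{corollary}

For the Euclidean norm the limit depends on $A$. The next proposition shows that $1$ is still the best constant valid for all ergodic endomorphisms on $\TT^2$.

\begin{proposition}\label{plane}
For the Euclidean norm on $\RR^2$:
\begin{enumerate}
\item[(1)] $\kappa(A)=1$ for $A=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$;
\item[(2)] $\kappa(A)=2/\sqrt3$ for $A=bI$ with $|b|\ge2$;
\item[(3)] $1\le\kappa(A)\le25/24$ for Arnold's cat map.
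\end{enumerate}
\end{proposition}

\begin{remark}
\begin{enumerate}
\item Kong, Wang and Yu \cite{KWY} call $\limsup_{T(O)\to\infty}d(O)^sT(O)$ the $s$-dimensional periodic content, and they find the critical exponent $s$ for strongly separated self-similar sets. In their terms, \cite{YG} shows that the $n$-dimensional content of $A$ is positive, and Theorem \ref{main} shows that it is $\kappa(A)$.
\item If $b$ is a primitive root modulo a prime $p$, the orbit of $1/p$ under $x\mapsto bx$ has $d(O)T(O)=1-1/p$. So Artin's conjecture (see \cite{Hooley} for a conditional proof and \cite{OAI} for a recent announcement) gives the constant $1$ on the circle, for non-square $b$ and a sparse set of periods. We use no result of this kind.
\item Theorem \ref{main} allows eigenvalues of modulus one, with arbitrary Jordan blocks.
\end{enumerate}
\end{remark}

We now outline the proof of Theorem \ref{main}. The preimage of $S$ under multiplication by a suitable integer has slightly more than $T$ points and the required separation, but it splits into many cycles. Two nearby cycles can be joined by a switch, which is a geometric form of the cycle joining method for de Bruijn sequences \cite{Fred}. A switch displaces a few points, so their neighbours must be left vacant. We construct a short random closed pseudo-orbit, the backbone, and vacate a small random family of cycles. Almost every other cycle can then be attached to the backbone by a switch. The backbone also fixes the period and cancels the error in the central direction, so that the resulting pseudo-orbit is close to a true orbit.

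For Arnold's cat map our results give the exact constant in the maximum norm, but not in the Euclidean norm.

\begin{question}
Is $\kappa(A)=1$ for Arnold's cat map and the Euclidean norm?
\end{question}

\section{Preliminary}

We use the following four known results.

\begin{theorem}[Baker; see {\cite[Theorem 3.1]{Baker}}]\label{baker}
If $\lambda$ is algebraic, $|\lambda|=1$ and $\lambda$ is not a root of unity, there is $C$ such that $|\lambda^T-1|\ge T^{-C}$ for all integers $T\ge2$.
\end{theorem}

\begin{theorem}[Linnik; see {\cite[Chapter 18]{IK}}]\label{linnik}
There is an absolute constant $C$ such that every reduced residue class modulo $k\ge2$ contains a prime at most $k^C$.
\end{theorem}

\begin{theorem}[Smith; see {\cite[Theorem 5]{BD}}]\label{smith}
Suppose that every nonzero difference $(x,y)$ of a finite set in $\RR^2$ satisfies $|xy|\ge1$. If the convex hull of the set has area $a$ and perimeter $p$, then the set has at most $a/\sqrt5+p/2+1$ points.
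\end{theorem}

\begin{theorem}[Moser--Tardos {\cite[Theorem 1.2]{MT}}]\label{MT}
Consider finitely many events, each determined by some of the independent random variables $z_1,\dots,z_M$. Write $E\sim E'$ for distinct events sharing a variable. Suppose that numbers $x(E)\in(0,1)$ satisfy $\Pr(E)\le x(E)\prod_{E'\sim E}(1-x(E'))$. Start from a random sample and, as long as some event holds, resample the variables of one such event. Then $E$ is resampled at most $x(E)/(1-x(E))$ times in expectation.
\end{theorem}

\begin{corollary}\label{repair}
Suppose that each event involves at most four variables, and that for each $j$ the probabilities of the events involving $z_j$ sum to at most $\theta\le1/16$. Then $z$ can be coupled with a random $z'$ for which no event holds, so that $\Pr(z_j'\ne z_j)\le4\theta$ for every $j$.
\end{corollary}

\begin{proof}
Ignore null events and take $x(E)=2\Pr(E)$. The product in Theorem \ref{MT} is at least $1-8\theta\ge1/2$. So $E$ is resampled at most $4\Pr(E)$ times in expectation. Let $z$ be the initial sample and $z'$ the final one.
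\end{proof}

From now on $A$ is ergodic. Constants $C,c>0$ and implied constants may depend on $A$, $S$, $\beta$ and the norm. Let $\RR^n=E^u\oplus E^c\oplus E^s$ be the splitting by eigenvalues of modulus $>1$, $=1$ and $<1$, and write $v=v^u+v^c+v^s$. By Kronecker's theorem, $E^c\oplus E^s$ contains no nonzero invariant rational subspace. Let $\TT_q=\RR^n/q\ZZ^n$, with the quotient distance.

The next two lemmas are quantitative forms of known properties of ergodic automorphisms \cite{Lind,Marcus}. Inequality \eqref{katz} is due to Katznelson \cite{Katz}.

\begin{lemma}\label{closing}
There is $B\ge1$ with the following property. Let $T\ge2$, and let $x_i\in\TT_q$ and $\xi_i\in\RR^n$ satisfy $x_{i+1}=Ax_i+\xi_i$ for $i\in\ZZ/T\ZZ$. Then there are $h_i\in\RR^n$ such that $A(x_i+h_i)=x_{i+1}+h_{i+1}$ for $i\in\ZZ/T\ZZ$ and
$$
\|h_i\|\le C\max_j\|\xi_j\|+CT^{B-1}\max_j\|\xi_j^c\| .
$$
\end{lemma}

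\begin{proof}
The equation $h_{i+1}=Ah_i-\xi_i$ has the periodic solution
$$
h_i=\sum_{j\ge0}A^{-j-1}\xi^u_{i+j}-\sum_{j\ge0}A^j\xi^s_{i-1-j}+(A^T-I)^{-1}\sum_{j=0}^{T-1}A^j\xi^c_{i-1-j}.
$$
The first two sums are dominated by geometric series. On $E^c$ the powers of $A$ grow polynomially, and $(A^T-I)^{-1}$ has norm $T^{O(1)}$ by Cramer's rule and Theorem \ref{baker}.
\end{proof}

\begin{lemma}\label{bridge}
Let $0<\sigma<1/2$ and $m\ge C\log(1/\sigma)$. For all $x,y\in\TT^n$ there is $z$ within $\sigma$ of $x$ such that $A^mz$ is within $\sigma$ of $y$.
\end{lemma}

\begin{proof}
In this proof components refer to the transpose $A_*$. Let $0\neq k\in\ZZ^n$ and let $U$ be the span of all $A_*^ik$, of dimension $j$. The multivector $k\wedge A_*k\wedge\dots\wedge A_*^{j-1}k$ is integral and nonzero. The same product for $k-k^u$ vanishes, since $U\cap(E^c\oplus E^s)$ has dimension less than $j$. By multilinearity,
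\begin{equation}\label{katz}
\|k^u\|\,\|k\|^{n-1}\ge c .
\end{equation}
Hence $\max(\|k\|,\|A_*^mk\|)\ge c\lambda_0^m$ for some constant $\lambda_0>1$.

By rescaling a fixed smooth bump, choose probability densities $\phi,\psi$ on $\TT^n$ supported within $\sigma$ of $x,y$, with Fourier coefficients $O((1+\sigma\|k\|)^{-n-2})$. Then
$$
\Big|\int\phi\cdot(\psi\circ A^m)-1\Big|\le\sum_{k\ne0}|\hat\psi(k)\hat\phi(-A_*^mk)|
\le\frac{C}{\sigma\lambda_0^m}\sum_k(1+\sigma\|k\|)^{-n-1}\le\frac{C}{\sigma^{n+1}\lambda_0^m}<1 .
$$
So the integral is positive.
\end{proof}

As in \cite{YG}, periods modulo prime powers are controlled by lifting the exponent.

\begin{lemma}\label{lte}
Let $p\nmid\det A$ be an odd prime, $t_0$ the order of $A$ modulo $p$, and $\Delta=|\det(A^{t_0}-I)|\neq0$. Then $A^{t_0p^k}\equiv I\pmod{p^k}$. Moreover, if $x\in\ZZ^n$, $t\ge1$ and $A^tx\equiv x\pmod{p^k}$, then $t\Delta x\equiv0\pmod{p^k}$.
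\end{lemma}

\begin{proof}
Write $A^{t_0}=I+pY$. Then $A^{t_0t}-I=tU(A^{t_0}-I)$, where
$U=I+\sum_{j\ge2}\frac{p^{j-1}}{j}\binom{t-1}{j-1}Y^{j-1}$ is $p$-integral and congruent to $I$ modulo $p$. This gives the first claim. For the second, multiply $(A^{t_0t}-I)x\equiv0$ by $U^{-1}$ and then by the adjugate of $A^{t_0}-I$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

If $n=1$ then $d(S)\#S\le d(\{0\})$, so in that case we may assume $S=\{0\}$. Let $\Lambda\subset\RR^n$ be the preimage of $S$, and $\rho=d(S)$. Periodic points are rational, so there is a least integer $D\ge1$ with $\Lambda\subset\Gamma:=D^{-1}\ZZ^n$. Throughout, $T$ is large,
$$
\eps=e^{-(\log T)^\beta}\qquad\text{and}\qquad\nu=2n^2+1 .
$$
Note that $1/\eps$ exceeds every fixed power of $\log T$, while $\eps^{-O(\log(1/\eps))}=T^{o(1)}$ because $\beta<1/2$. As $\beta$ is arbitrary, it suffices to prove the inequality of the theorem with the factor $1-O(\sqrt\eps)$.

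\medskip\noindent{\bf The modulus.}
For $q$ prime to $\det A$, consider the subsets $X=\Lambda/q\ZZ^n$ and $G=\ZZ^n/q\ZZ^n$ of $\TT_q$. Distinct points of $X$ are at least $\rho$ apart. Since $A$ permutes $S$ and $G$, it permutes $X$. We call its orbits in $X$ {\em cycles}. Let $N=\#X=q^n\#S$, and let $L$ be the order of this permutation.

Let $q_1$ be a divisor of $q$ prime to $D$. For $x\in\Gamma/q\ZZ^n$ put $\bar x=Dx\bmod q_1$, and define the {\em colour} $\chi(x)$ to be the $A$-orbit of $\bar x$ in $(\ZZ/q_1\ZZ)^n$. Thus $\chi(Ax)=\chi(x)$. If $x$ is uniform in $X$, then $\bar x$ is uniform in $(\ZZ/q_1\ZZ)^n$. So for $w,w'\in\Gamma$ the probability that $\chi(x+w)=\chi(x+w')$ depends only on $w-w'$. Given $\gamma>0$, we call $w-w'$ {\em resonant} if this probability exceeds $T^{-\gamma}$.

\begin{lemma}\label{modulus}
There is $\gamma>0$ such that for all large $T$ one can choose $q$ and $q_1$ with the following properties.
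\begin{enumerate}
\item[(1)] $N=(1+\sqrt\eps+O(\eps))T$, $L\ge T^\gamma$ and $L^2\le\eps^{-\nu}N$.
\item[(2)] All but at most $2\eps N$ points of $X$ lie in {\em long} cycles, that is, in cycles of length at least $\eps^\nu L$.
\item[(3)] For $1\le t\le T^\gamma$, the map $A^t$ fixes at most a proportion $T^{-\gamma}$ of $G$.
\item[(4)] Let $w,w'\in\Gamma$ with $0<\|w\|\le T^\gamma$. Then $w$ is not resonant, and every interval of length $T^\gamma$ contains at most two integers $t\ge0$ for which $A^tw-w'$ is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an odd prime $p\nmid D\det A\det(A-I)$, with $t_0,\Delta$ as in Lemma \ref{lte}. Let $Q=((1+\sqrt\eps)T/\#S)^{1/n}$.

If $n\ge2$, let $P$ be the largest power of $p$ with $P^5\le\eps Q$, and put $q_0=1$, $q_1=P^5$.

If $n=1$, write $A=b$. For a large power $P$ of $p$, Theorem \ref{linnik} gives a prime at most $P^{C_0}$ in each of the $P^3$ classes $1+jP^5$ modulo $P^8$, where $C_0$ is absolute. Only $O(P^2)$ primes divide $b\prod_{t\le P}(b^t-1)$. So there is a prime $r\le P^{C_0}$, with $r\equiv1\pmod{P^5}$, modulo which $b$ has order greater than $P$. Take $P$ maximal with $P^{C_0+5}\le T^{1/3}$ and put $q_1=P^5r$. Put $q_0=|b^k-1|$, where $k\equiv1\pmod{p-1}$ is maximal with $q_0q_1\le\eps Q$. Then $k=O(\log T)$ and $q_0$ is prime to $q_1$.

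In both cases $c\eps Q\le q_0q_1\le\eps Q$, and we can fix $\gamma>0$ with $P\ge T^{3\gamma}$. Let $\ell$ be the least integer at least $Q/(q_0q_1)$ that is prime to $pD\det A$, and set $q=q_0q_1\ell$. Then $\ell=O(1/\eps)$ and $q=(1+O(\eps))Q$.

(1) The formula for $N$ follows. Let $L_1$ be the order of $A$ modulo $q_1$. Then
\begin{equation}\label{LL}
P^5/\Delta\le L_1\le L\le C\eps^{-n^2}L_1\log T .
\end{equation}
The first inequality comes from Lemma \ref{lte}. For $n\ge2$ the last holds because $x\in X$ is determined by its image in $S$ and by $Dx$ modulo $q_1$ and $\ell$. For $n=1$ it holds because multiplying a modulus by $\ell$ multiplies the order of $b$ by at most $\ell$. Furthermore, $L_1$ divides $t_0P^5$ if $n\ge2$, and divides $(p-1)(r-1)$ if $n=1$. So $L_1^2\le CN$, and (1) follows.

(2) Let $a$ be the greatest common divisor of $q_1$ and the coordinates of $\bar x$. Then $a\le1/\eps$ outside a proportion $2\eps$ of $X$. The period of $\bar x$ is at least $cL_1/a$. This follows from Lemma \ref{lte} if $n\ge2$; if $n=1$, the period is the order of $b$ modulo $q_1/a$. Now use \eqref{LL}.

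(3) By Lemma \ref{lte} the proportion is at most $t\Delta/P^5$.

(4) We first show that $v\in\Gamma$ is not resonant if $Dv$ is nonzero modulo $P$ and, when $n=1$, also modulo $r$. Let $\pi_t$ be the probability that $(A^t-I)\bar x=\bar v$. If $\pi_t\ne0$, then $1/\pi_t$ is the size of the image of $A^t-I$. This image contains $\bar v$, whose additive order exceeds $q_1/P$. So $\pi_t\le P/q_1$.

If $n=1$, this gives $\sum_{t\le L_1}\pi_t\le pP^{-4}$. If $n\ge2$, we sum over $1\le t\le t_0P^5$. The multiples of $P^2$ contribute at most $t_0/P$. For any other $t$, Lemma \ref{lte} bounds the kernel of $A^t-I$ and gives $\pi_t\le(\Delta P^{-3})^n\le CP^{-6}$. In both cases the sum is $O(1/P)$, so $v$ is not resonant.

This criterion applies to $w$. Next let $0<t'-t\le T^\gamma$. If $D(A^tw-w')$ and $D(A^{t'}w-w')$ both vanished modulo $P$, then so would $(t'-t)\Delta Dw$. But this vector is nonzero and has norm $O(T^{2\gamma})$. When $n=1$ they cannot both vanish modulo $r$ either, since $b$ has order greater than $P$.
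\end{proof}

\noindent{\bf Switches.}
Put $H=\lceil\eps^{-2\nu-4}\rceil$ and $\eta=\eps/H$. Let $V$ be the real span of a minimal nonzero invariant subspace of $\QQ^n$, and $V^c=V\cap E^c$. The characteristic polynomial of $A|_V$ is irreducible, so $A|_V$ is semisimple. Hence $V^c$ has an $A$-invariant Euclidean norm $|\cdot|$.

Fix an integer $m_0$ prime to $\det A$, so large that $\|g^u-g^c-g^s\|\ge\rho$ for all nonzero $g\in m_0\ZZ^n$. Since $\dim V^c<\dim V$, the pigeonhole principle gives a nonzero $e\in V\cap m_0\ZZ^n$ with $|e^c|\le\eta$ and $\|e\|\le C\eta^{-n}$. Choose a positive integer $K=O(\log(1/\eps))$ with
$$
\|A^{-K}e^u\|\le\eta\qquad\text{and}\qquad\|A^{K+1}e^s\|\le\eta,
$$
and put $e'=A^Ke$. For $y\in X$ write $y_i=A^iy$ and $y_i'=A^i(y+e)$, where negative powers refer to the permutation of $X$. The {\em switch points} at $y$ are
$$
\alpha_i=y_i+A^ie^u,\qquad\alpha_i'=y_i'-A^ie^u\qquad(|i|\le K),
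$$
where $A^ie^u$ is computed in $\RR^n$. They form two true orbit segments. The first leads from near the cycle of $y$ to near the cycle of $y+e$, and the second leads back.

\begin{lemma}\label{switch}
There is a set $F\subset\Gamma\setminus\{0,e'\}$ of $O(K)$ vectors, each of norm $T^{o(1)}$, such that for all $y\in X$ and $|i|\le K$:
\begin{enumerate}
\item[(1)] $\alpha_i$ and $\alpha_i'$ are at least $\rho$ apart;
\item[(2)] if $x\in X\setminus\{y_i,y_i'\}$ is at distance less than $\rho$ from $\alpha_i$ or $\alpha_i'$, then $\chi(x)=\chi(y_K+w)$ for some $w\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $y_i'-y_i\in G$. If the claim fails, this difference has a representative $g\in\ZZ^n$ with $\|2A^ie^u-g\|<\rho$. The vectors $A^{K-i}g$ and $A^Ke$ are congruent modulo $q$ and have norm $T^{o(1)}$, so they are equal. Thus $g=A^ie$ in $\RR^n$, and $g\in m_0\ZZ^n$ because $A$ is invertible modulo $m_0$. Then $2A^ie^u-g=g^u-g^c-g^s$ has norm at least $\rho$, a contradiction.

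(2) Let $F$ consist of the following vectors, where $|i|\le K$ and $v\in\Gamma$, with $0$ and $e'$ removed:
$$
A^{K-i}v\quad\text{for }\|v-A^ie^u\|<\rho,\qquad e'+A^{K-i}v\quad\text{for }\|v+A^ie^u\|<\rho .
$$
A point $x$ as in (2) equals $y_i+v$ or $y_i'+v$ for such a $v$. So $A^{K-i}x=y_K+w$ with $w\in F\cup\{0,e'\}$. Since $A$ is injective on $X$, the values $w=0$ and $w=e'$ would force $x=y_i$ and $x=y_i'$ respectively.
\end{proof}

\noindent{\bf The backbone.}
Let $B$ be as in Lemma \ref{closing}. There is a set $\mathcal N\subset V^c$ of size $O(\log T)$ such that
\begin{equation}\label{net}
\min_{\delta\in\mathcal N}|\zeta-\delta|\le\max(|\zeta|/2,\,T^{-B})\qquad\text{for all }\zeta\in V^c,\ |\zeta|\le1 .
\end{equation}
Indeed, take $0$ together with a $2^{-k-2}$-net of the ball of radius $2^{-k}$ for each $0\le k\le B\log_2T$. By Lemma \ref{bridge} with $\sigma=T^{-B}/q$, there is $m=O(\log T)$ such that for all $v\in\TT_q$ and $\delta\in\mathcal N$ we can fix $h(v,\delta)\in\TT_q$ within $T^{-B}$ of $\delta$, with $A^mh(v,\delta)$ within $T^{-B}$ of $v$.

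Let $f=\#F$ and $J=\lceil H\eps^{-f}\rceil=T^{o(1)}$. By Lemma \ref{modulus}(4), only $O(K^2)$ integers $t\in[0,T^\gamma]$ make $A^tw-w'$ resonant for some $w,w'\in F\cup\{e'\}$. Choose greedily integers
$$
K<\tau_1<\dots<\tau_J=O(JK^2)
$$
whose positive differences exceed $2K+1$ and avoid all these $t$. Put $W=\tau_J+K+2+m$, so that $H\le W=T^{o(1)}$.

Let $T_0$ be the least integer at least $\eps^2WN/L$ with $T_0\equiv T\pmod L$, and let $M=\lfloor T_0/W\rfloor$. Lemma \ref{modulus}(1) gives $L/W\le\eps^2N/L$ and $\eps^2N/L\to\infty$. Hence
\begin{equation}\label{M}
\tfrac12\eps^2N/L\le M\le2\eps^2N/L,\qquad T_0\le T^{1-\gamma+o(1)} .
\end{equation}
Write $T_0=W_1+\dots+W_M$ with $W\le W_j<2W$.

Let $z=(z_1,\dots,z_M)\in X^M$, with indices modulo $M$. The $j$th {\em piece} consists of the following points, each labelled by a {\em time}:
\begin{itemize}
\item the {\em track} points $A^tz_j$, of time $t$, for $0\le t<W_j-m$;
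\item for each $\tau\in\{\tau_1,\dots,\tau_J\}$, the switch points $\alpha_i,\alpha_i'$ at $y=A^\tau z_j$, of time $\tau+i$;
\item for each $\delta\in\mathcal N$, the {\em bridge} points
$$
A^{W_j-m+i}z_j+A^ih(z_{j+1}-A^{W_j}z_j,\delta)\qquad(0\le i<m),
$$
of time $W_j-m+i$.
\end{itemize}
A piece has $T^{o(1)}$ points, of which only some will be used. A {\em collision} is a pair of points at distance less than $\rho$ that lie in different pieces, or lie in one piece and have different times. A pair $(j,\tau)$ as above is a {\em slot}. With $y=A^\tau z_j$, its {\em target} is the cycle of $y+e$, and its {\em colours} are $\chi(y_K+w)$, $w\in F$. These depend on $z_j$ only.

\begin{lemma}\label{backbone}
There are $z\in X^M$ without collisions and a set $\Sigma$ of slots such that:
\begin{enumerate}
\item[(1)] each slot in $\Sigma$ has $f$ distinct colours, and two slots in $\Sigma$ with the same piece or the same target have no colour in common;
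\item[(2)] all but $O(\eps N)$ points of $X$ lie in long cycles that are the target of at least $\eps^{-f-1}$ slots in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_M$ independently and uniformly.

{\em Collisions.} Let $E_{jk}$ be the event of a collision between pieces $j$ and $k$, where $j=k$ is allowed. For $g\in G$, replacing $(z_j,z_{j+1})$ by $(z_j+g,z_{j+1}+A^{W_j}g)$ preserves the law of $z$ and translates each point of time $t$ in piece $j$ by $A^tg$. We average over $g$, noting that a ball of radius $\rho$ contains $O(1)$ points of $G$.

If $k\notin\{j-1,j,j+1\}$, piece $k$ does not move, so $\Pr(E_{jk})\le T^{o(1)}/N$. If $k\in\{j,j+1\}$, we also translate $z_{j+2}$ by $A^{W_j+W_{j+1}}g$. The difference of a relevant pair of points then moves by $\pm(A^{t'}-A^t)g$, where $0<t'-t<4W$. By Lemma \ref{modulus}(3), this vector takes any given value with probability at most $T^{-\gamma}$. So $\Pr(E_{jk})\le T^{-\gamma+o(1)}$.

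Since $M/N\le T^{-\gamma}$, Corollary \ref{repair} applies with $\theta=T^{-\gamma+o(1)}$. It gives $z'$ without collisions such that $\Pr(z_j'\ne z_j)\le T^{-\gamma+o(1)}$.

{\em Colours.} In the following estimates, targets and colours are those of the initial sample $z$. By Lemma \ref{modulus}(4), a given slot has a repeated colour with probability at most $f^2T^{-\gamma}$. Consider two slots $(j,\tau)$ and $(j,\tau+t)$. The equality $\chi(y_K+w)=\chi(A^ty_K+w')$ says that $\chi(x+A^tw)=\chi(x+w')$ for the uniform point $x=A^ty_K$. By the choice of the $\tau_i$, the two slots share a colour with probability at most $f^2T^{-\gamma}$. Taking $w=w'=e'$, they share their target with probability at most $T^{-\gamma}$.

For two slots in different pieces, the corresponding points $y_K+e'$ are independent uniform points $x,\tilde x$ of $X$. If the slots share both their target and a colour, then for some $0\le t<L$ and $w,w'\in F$,
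$$
\tilde x=A^tx\qquad\text{and}\qquad\chi\big(A^tx+A^t(w-e')\big)=\chi\big(A^tx+w'-e'\big).
$$
Given $x$, the first equality has probability $1/N$. As $w\ne e'$, Lemma \ref{modulus}(4) shows that the second has probability at most $T^{-\gamma}$ for all but $O(LT^{-\gamma})$ values of $t$. The total probability is therefore $O(f^2T^{-\gamma}L/N)$. There are $MJ$ slots, and $MJL/N\le J$.

Discard a slot if it has a repeated colour, if it shares a colour with another slot of the same piece or the same target, or if its piece has $z'_j\ne z_j$. Let $\Sigma$ be the set of remaining slots. They satisfy (1), and they have the same targets and colours for $z'$ as for $z$. Each slot is discarded with probability at most $T^{-\gamma+o(1)}$. So the targets of the discarded slots contain in expectation at most $LMJT^{-\gamma+o(1)}=o(\eps N)$ points.

{\em Targets.} Let $Y_Z$ be the number of all slots whose target is the cycle $Z$. If $Z$ is long, then by \eqref{M}
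$$
\mathbb E\,Y_Z=MJ\,\#Z/N\ge\mu:=\eps^\nu MJL/N\ge\tfrac12\eps^{-\nu-2-f}.
$$
Different pieces contribute independently. So $\sum_Z\operatorname{Var}Y_Z$ is at most the expected number of ordered pairs of slots, equal or not, with the same piece and the same target. This is at most $MJ(1+JT^{-\gamma})\le2MJ$. By Chebyshev's inequality, the long cycles with $Y_Z<\mu/2$ contain in expectation at most
$$
8LMJ/\mu^2=8\eps^{-\nu}N/\mu\le16\eps^2N
$$
points. Also $\mu/2\ge\eps^{-f-1}$. Together with Lemma \ref{modulus}(2), these bounds show that some outcome satisfies (2). Take $z'$ and $\Sigma$ from this outcome.
\end{proof}

Fix $z$ and $\Sigma$ as in Lemma \ref{backbone}. We next select the cycles to be attached.

\begin{lemma}\label{select}
One can declare some colours {\em vacant}, choose a family $\mathcal C$ of long cycles, and choose for each $Z\in\mathcal C$ a slot with target $Z$, so that:
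\begin{enumerate}
\item[(1)] all colours of the chosen slots are vacant;
\item[(2)] no cycle in $\mathcal C$ has a vacant colour, contains a track point, or comes closer than $\rho$ to a bridge point;
\item[(3)] each piece has at most $2H$ chosen slots, and the last $\lceil B\log_2T\rceil$ pieces have none;
\item[(4)] $\sum_{Z\in\mathcal C}\#Z=T-T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Declare each colour vacant independently with probability $\eps$. Call a slot in $\Sigma$ {\em open} if all its colours are vacant. This has probability $\eps^f$, independently among the slots with a given target, and independently among the slots of a given piece.

So a cycle as in Lemma \ref{backbone}(2) is the target of no open slot with probability at most $\exp(-1/\eps)$. The number of open slots in a piece is binomial with mean at most $H+1$, and exceeds $2H$ with probability at most $\exp(-cH)$. Both bounds are $o(1/N)$. By Markov's inequality, with probability at least $1/2$ at most $2\eps N$ points of $X$ have a vacant colour. Fix an outcome in which this holds, each cycle as in Lemma \ref{backbone}(2) is the target of an open slot, and no piece has more than $2H$ open slots. Choose one open slot for each of these cycles.

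Now remove the cycles that violate (2), and those whose slot lies in the last $\lceil B\log_2T\rceil$ pieces. Each track lies in one cycle, and each piece has $O(\log^2T)$ bridge points. So the number of points removed is at most
$$
2\eps N+O(LM\log^2T)+O(LH\log T)=O(\eps N).
$$
Each remaining cycle has length $L/k$ for an integer $k\le\eps^{-\nu}$. Group the cycles of length $L/k$ into bundles of $k$. This leaves out at most $\eps^{-\nu}L=o(\eps N)$ points. Each bundle has exactly $L$ points, and together the bundles have $(1-O(\eps))N>T$ points. Let $\mathcal C$ be the union of $(T-T_0)/L$ bundles.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Given $\delta_1,\dots,\delta_M\in\mathcal N$, list for $j=1,\dots,M$ the track of piece $j$, followed by its bridge with parameter $\delta_j$. At the chosen slot of each $Z\in\mathcal C$, replace the track points $y_{-K},\dots,y_K$ by
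$$
\alpha_{-K},\dots,\alpha_K,\quad y'_{K+1},\dots,y'_{\#Z-K-1},\quad\alpha'_{-K},\dots,\alpha'_K .
$$
The replaced blocks are disjoint, and each replacement adds $\#Z$ terms. We obtain a sequence $x_0,\dots,x_{T-1}$ of length exactly $T$. Put $x_T=x_0$.

{\em Any two of the $T$ terms are at least $\rho$ apart.} For two track, switch or bridge points this holds because there are no collisions, unless they have the same piece and the same time. In that case they form a pair $\alpha_i,\alpha_i'$, and Lemma \ref{switch}(1) applies.

Every other term $x$ lies on a cycle of $\mathcal C$. These terms and the track points are distinct points of $X$, so they are at least $\rho$ apart. By Lemma \ref{select}(2), $x$ is at least $\rho$ from every bridge point. Finally, consider the switch points $\alpha_i,\alpha_i'$ of a chosen slot. We have $x\ne y_i$, since $y_i$ is a track point. We have $x\ne y_i'$, since $y_i'$ was omitted when its cycle was inserted. The colours of the slot are vacant and $\chi(x)$ is not. By Lemma \ref{switch}(2), $x$ is at least $\rho$ from $\alpha_i$ and $\alpha_i'$.

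{\em The sequence is close to a true orbit for suitable $\delta_j$.} We have $x_{i+1}=Ax_i+\xi_i$, where $\xi_i=0$ except at the following steps. Each chosen slot produces the four jumps
$$
\pm A^{-K}e^u,\qquad\pm A^{K+1}(e^c+e^s).
$$
The $j$th bridge is entered with a jump $\delta_j+O(T^{-B})$ and left with a jump $O(T^{-B})$. Define $\omega_i\in V^c$ to be $\pm A^{K+1}e^c$ at the jumps $\pm A^{K+1}(e^c+e^s)$, to be $\delta_j$ on entering the $j$th bridge, and to be $0$ otherwise. Put
$$
\zeta_0=0,\qquad\zeta_{i+1}=A\zeta_i-\omega_i .
$$
We choose the $\delta_j$ in turn: on entering the $j$th bridge, let $\delta_j$ be a point of $\mathcal N$ nearest to $A\zeta_i$.

Since $A$ is an isometry of $V^c$, the chosen slots of one piece increase $|\zeta_i|$ by at most $4H\eta=4\eps$. By \eqref{net} and induction, $|\zeta_i|\le4\eps$ at the start of each piece, and $|\zeta_i|\le8\eps$ throughout. The last $\lceil B\log_2T\rceil$ pieces have no chosen slots, so $|\zeta_T|\le T^{-B}$.

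The cyclic sequence $(x_i+\zeta_i)_{0\le i<T}$ has jumps $\xi_i-\omega_i$, with an additional $-\zeta_T$ at the last step. These jumps have norm $O(\eps)$ and central part $O(T^{-B})$. Lemma \ref{closing} now gives $x\in\TT_q$ with $A^Tx=x$ such that $A^ix$ is within $O(\eps)$ of $x_i$ for $0\le i<T$. These $T$ points are at least $\rho-O(\eps)$ apart, so the least period of $x$ is $T$. The orbit $O$ of $x/q\in\TT^n$ satisfies
$$
d(O)^nT\ge(\rho-O(\eps))^n\,\frac{T\,\#S}{N}=(1-O(\sqrt\eps))\,d(S)^n\,\#S .
$$
This proves the first assertion. Taking the supremum over $S$ shows that the lower limit of $\max_{T(O)=T}d(O)^nT$ is at least $\kappa(A)$. Every term is at most $\kappa(A)$, so the second assertion follows.\qed

\subsection{Proof of Corollary \ref{one} and Proposition \ref{plane}}

\noindent{\bf Proof of Corollary \ref{one}.}
For both norms $d(\{0\})=1$, so Theorem \ref{main} gives the lower bound. For the maximum norm, the open cubes of side $d(O)$ centred at the lifts of the points of $O$ are disjoint. Hence $d(O)^nT\le1$.\qed

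\medskip
For Arnold's cat map we need a bound on triangles. Call twice the area of a triangle its {\em weight}. Let $\lambda=(3+\sqrt5)/2$, and consider the conditions
\begin{equation}\label{adm}
x^2+y^2\ge1,\qquad\lambda^{-2}x^2+\lambda^2y^2\ge1,\qquad\lambda^2x^2+\lambda^{-2}y^2\ge1 .
\end{equation}

\begin{lemma}\label{acute}
An acute triangle with all sides at least $1$ has weight at least $0.96$, provided that its longest side is at least $1.2$ or that all its side vectors $(x,y)$ satisfy \eqref{adm}.
\end{lemma}

\begin{proof}
Let $l$ be the length of the longest side. If $1.2\le l\le1.6$, the weight is at least $l\sqrt{1-l^2/4}\ge0.96$. If $l>1.6$, the second longest side exceeds $l/\sqrt2$ and the largest angle lies in $[\pi/3,\pi/2)$. So the weight exceeds $1.6\sqrt{3/8}>0.96$.

Suppose that $l<1.2$. As $\lambda^2-\lambda^{-2}=3\sqrt5$, \eqref{adm} shows that both coordinates of each side have square at least $(1-1.44\lambda^{-2})/(3\sqrt5)>0.343^2$. Some vertex is a corner of the smallest axis-parallel rectangle containing the triangle. Since the triangle is acute, after a translation and reflections in the axes its vertices are
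$$
0,\qquad v=(x+a,y),\qquad(x,y+b),\qquad\text{with }x,y,a,b>0.343 .
$$
Its weight is $xb+ya+ab$. If $3/4\le a/b\le4/3$, then $a^2+b^2\ge1$ gives $ab\ge0.48$ and $a+b\ge1.4$. The weight is then at least $0.343\cdot1.4+0.48>0.96$.

Otherwise we may assume by symmetry that $a/b<3/4$. The angle at $v$ is acute, so $y/(x+a)<a/b$. Thus the direction of $(b,a)$ lies between those of $v$ and $(0.8,0.6)$, and the weight is $v\cdot(b,a)\ge v\cdot(0.8,0.6)$. If this were less than $0.96$, then $v$ would lie in the triangle with vertices $0$, $(1.2,0)$, $(0.768,0.576)$. Cut that triangle along the segment from $0$ to $(0.933,0.356)$. Checking the vertices shows that one part lies in $\{x^2+y^2<1\}$ and the other in $\{\lambda^{-2}x^2+\lambda^2y^2<1\}$. This contradicts \eqref{adm} for $v$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{plane}.}
The set $\{0\}$ gives $\kappa(A)\ge1$. For the upper bounds, let $A(S)=S$ and let $\Lambda$ be the preimage of $S$, rescaled to have least distance $1$. It is a periodic set of density $d(S)^2\#S$. In (1) and (3) we have $A\Lambda=\Lambda$, and we use coordinates in an orthonormal eigenbasis of $A$.

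(1) The eigenvalues are $\varphi=(1+\sqrt5)/2$ and $-1/\varphi$. Let $(x,y)$ be a nonzero difference of $\Lambda$. All its iterates have length at least $1$, so $xy\ne0$. The map preserves $|xy|$ and multiplies $|x/y|$ by $\varphi^2$. For an iterate with $1/\varphi\le|x/y|\le\varphi$ we get $1\le x^2+y^2\le\sqrt5\,|xy|$. Applying Theorem \ref{smith} to $5^{1/4}\Lambda$ in large squares shows that $\Lambda$ has density at most $1$.

(2) The upper bound is Thue's theorem on disc packings. If $U\equiv I\pmod b$ is an integer matrix, then $U^{-1}\ZZ^2/\ZZ^2$ is a group of order prime to $b$, so $A$ permutes it. The real multiples of such matrices are dense in $GL_2(\RR)$. Hence $U^{-1}\ZZ^2$ can be made arbitrarily close, up to scaling, to the hexagonal lattice.

(3) Every nonzero difference of $\Lambda$ satisfies \eqref{adm}. Using a large period lattice, add points to $\Lambda$ periodically, each at distance at least $1.2$ from all other points, for as long as possible. Take a periodic Delaunay triangulation of the enlarged set. Its triangles have sides at least $1$ and circumradius at most $1.2$. So all angles lie between $\arcsin\frac5{12}$ and $\pi-2\arcsin\frac5{12}$, and all weights are at least $\sin(2\arcsin\frac5{12})>0.757$.

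Let $\theta_0=\arcsin0.96$, so that $\cos\theta_0=0.28$. By Lemma \ref{acute}, a triangle of weight less than $0.96$ is not acute. Its largest angle therefore exceeds $\pi-\theta_0$, and its longest side exceeds $1.6$. By the Delaunay property, the angle opposite that side in the adjacent triangle is less than $\theta_0$. Let the adjacent triangle transfer weight $0.203$ across this side. There are three cases for a triangle that makes transfers.
\begin{itemize}
\item If it makes one, an angle adjacent to the side concerned exceeds $(\pi-\theta_0)/2$. Its weight exceeds $1.6\cdot0.757>0.96+0.203$.
\item If it makes two, the angle between the two sides exceeds $\pi-2\theta_0$. Its weight exceeds $1.6^2\sin2\theta_0>1.376>0.96+2\cdot0.203$.
\item If it makes three, its weight, which is the product of the sides divided by the circumdiameter, exceeds $1.6^3/2.4>0.96+3\cdot0.203$.
\end{itemize}
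After the transfers every triangle has weight at least $0.96$. There are two triangles per vertex, so the density of $\Lambda$ is at most $1/0.96=25/24$.\qed

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
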